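# Reflection matrices with Grassmann entries for the $U_q[sl(m|n)^{(1)}]$ vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regular solutions of the graded reflection equation for the Perk-Schultz model when the entries of the $K$-matrix lie in an arbitrary supercommutative algebra. For every grading and every $q\neq0,\pm1$, a boundary term comes from a $K$-matrix if and only if it satisfies an explicit system of cubic equations. A single closed formula then gives the $K$-matrix.

## 1 Introduction

Lima-Santos [1] listed regular $K$-matrices with complex entries for the Perk-Schultz model [2]. They do not mix bosonic and fermionic states, and they are quasi-diagonal: each row has at most one non-diagonal entry. Other complex solutions were found in [3]. Complex solutions were classified for the ungraded model in [4], and for the constant graded equation in [5].

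Boundary terms that change the fermion parity require Grassmann-odd entries. Such solutions are known for two-state models [6, 7]. For general $m,n$ the closest work is by Karaiskos [8]. He noted that the argument for the block structure in [1] fails for odd entries, and built special solutions whose even blocks are complex solutions. He left the general system unsolved.

In this paper we reduce that system to algebraic equations, without any ansatz. We obtain:

- necessary and sufficient cubic conditions on the derivative of $K$ at the regular point, and a formula for $K$ (Theorem 1);
- quasi-diagonal solutions with $\min(m,n)+2$ unconstrained Grassmann parameters;
- for all $m,n\ge1$, solutions in which every entry is non-zero.

Section 2 sets up the equations. Section 3 proves the classification and presents the new families. Section 4 concludes, and the appendix treats the smallest models.

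## 2 The $U_q[sl(m|n)^{(1)}]$ reflection equations

Let $N=m+n\ge2$. Fix parities $p_1,\dots,p_N$ in any order, and let $q\ne0,\pm1$. The braid form $\check R=PR$ of the $R$-matrix of [1] is
$$
\begin{aligned}
\check R(x)\,e_i\otimes e_i&=(x^{1-p_i}-q^2x^{p_i})\,e_i\otimes e_i,\\
\check R(x)\,e_i\otimes e_j&=q(x-1)(-1)^{p_ip_j}e_j\otimes e_i+(1-q^2)x^{[i<j]}e_i\otimes e_j\qquad(i\neq j).
\end{aligned}
$$
Here $[i<j]$ is $1$ if $i<j$ and $0$ otherwise. It satisfies the Yang-Baxter equation [2]
$$\check R_1(x)\check R_2(xy)\check R_1(y)=\check R_2(y)\check R_1(xy)\check R_2(x).\tag{2.1}$$

Put $t=(x-1)/(x+1)$. After removing a scalar factor,
$$\check R(x)=1+th,\qquad h=\tau P+D,\qquad \tau=\frac{2q}{1-q^2}.$$
Here $P$ is the graded permutation, and $D\,e_i\otimes e_j=D_{ij}\,e_i\otimes e_j$ with
$$D_{ij}=\sigma_{ij}+d_i\delta_{ij},\qquad \sigma_{ij}={\rm sgn}(j-i),\qquad d_i=(-1)^{p_i}d,\qquad d=\frac{1-q}{1+q}.$$
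We have $d\ne0$, $2\tau d=1-d^2$ and $h^2=\rho^2$, where $\rho=\tau+d\ne\pm1$.

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a supercommutative $\mathbb C$-algebra, for instance a Grassmann algebra. Matrices over $\Lambda$ are multiplied in the ordinary way. A matrix is *even* if its $(i,j)$ entry has parity $p_i+p_j$. A *scalar* is an even element times the identity.

A *regular solution* is an even matrix $K=1+tB+O(t^2)$ over $\Lambda[[t]]$ that satisfies the reflection equation [9]
$$\check R(x/y)K_1(x)\check R(xy)K_1(y)=K_1(y)\check R(xy)K_1(x)\check R(x/y).\tag{2.2}$$
Here $K_1=K\otimes1$ is the Kronecker product. The graded tensor product gives the same equation after conjugation by $e_i\otimes e_j\mapsto(-1)^{p_ip_j}e_i\otimes e_j$, which commutes with $\check R$. The matrix $B=(\beta_{ij})$ is the boundary term of the Hamiltonian $B_1+2\sum_jh_j$.

For homogeneous $\lambda\in\Lambda$, the matrix $\hat\lambda={\rm diag}((-1)^{p_i|\lambda|}\lambda)$ commutes with every even matrix. We call a map on matrices *$\Lambda$-linear* if it commutes with left multiplication by all $\hat\lambda$. Such a map is determined by its values on the matrix units $E_{ij}$.

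For a matrix $Y$ put
$$u_i(Y)=\sum_{r\ne i}\beta_{ir}Y_{ri},\qquad v_i(Y)=\sum_{r\ne i}Y_{ir}\beta_{ri},$$
and define the $\Lambda$-linear, parity-preserving operators
$$\mathcal AY=BY-YB,\qquad(\mathcal SY)_{il}=\sigma_{il}(\mathcal AY)_{il}+\delta_{il}\,d_i\big(u_i(Y)+v_i(Y)\big),$$
$$\mathcal L_\pm=\mu\mp t\mathcal A-t^2\mathcal S,\qquad\mu=2(1-t^2).$$
Note that $(\mathcal AY)_{ii}=u_i-v_i$, and that $\mathcal L_\pm=2+O(t)$ are invertible.

As in [1], we differentiate the reflection equation at $y=1$. First multiply (2.2) on both sides by $\check R(y/x)$, and put $s=(y-1)/(y+1)$. Since
$$\check R(yx)(1+sB_1)\check R(y/x)=1-\rho^2t^2+sJ_t+O(s^2),\qquad J_t=(1+th)B_1(1-th)+\mu h,$$
the terms of order $s$ give
$$K_1J_t=J_{-t}K_1.\tag{2.3}$$

Write $J_t=\sum J_t^{ac}\otimes E_{ac}$ and $D^a={\rm diag}(D_{1a},\dots,D_{Na})$. The $(a,c)$ blocks of $P$, $D$ and $PB_1P$ are $(-1)^{p_ap_c}E_{ca}$, $\delta_{ac}D^a$ and $\hat\beta_{ac}$. Comparing entries, we find
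$$E_{ca}BD^c+D^aBE_{ca}=\mathcal SE_{ca}+2\delta_{ac}d_a\beta_{aa}E_{aa},\tag{2.4}$$
$$D^aBD^a=B+\mathcal SD^a-(1-d^2)\beta_{aa}E_{aa}.$$
The second line uses $D_{ia}D_{la}=1+\sigma_{il}(D_{la}-D_{ia})$ for $i\ne l$. In $J_t^{aa}$ the two terms containing $\beta_{aa}E_{aa}$ cancel, because $2\tau d=1-d^2$. Hence
$$J^{ac}_{\pm t}=(-1)^{p_ap_c}\tau\,\mathcal L_\pm E_{ca}-t^2\tau^2\hat\beta_{ac}\quad(a\ne c),\qquad J^{aa}_{\pm t}=\mathcal L_\pm H^a+(1-t^2)B-t^2\tau^2\beta_{aa},$$
where $H^a$ is diagonal with entries $H^a_j=\sigma_{ja}+(-1)^{p_a}\rho\,\delta_{ja}$. Thus (2.3) is equivalent to
$$K\,\mathcal L_+(E_{ca})=\mathcal L_-(E_{ca})\,K\qquad(a\ne c),\tag{2.5}$$
$$K\,\mathcal L_+(H^a)-\mathcal L_-(H^a)\,K+(1-t^2)[K,B]=0.\tag{2.6}$$

## 3 The $U_q[sl(m|n)^{(1)}]$ $K$-matrix solutions

Put $Q=B^2$. For $k\ne l$ and any $i$, define
$$X^{(i)}_{kl}=\sum_{r\ne k,l}D_{ri}\beta_{kr}\beta_{rl}+\big[\sigma_{ik}(\beta_{ii}-\beta_{kk})+\sigma_{il}(\beta_{ii}-\beta_{ll})\big]\beta_{kl}+\tfrac12(Q_{ii}\beta_{kl}-\beta_{ii}Q_{kl}).$$
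For $i<k$, define
$$T_{ik}=\tfrac12(Q_{ii}\beta_{kk}-\beta_{ii}Q_{kk})-(\beta_{kk}-\beta_{ii})^2+\sum_{r\ne k}D_{ri}\beta_{kr}\beta_{rk}-\sum_{r\ne i}D_{rk}\beta_{ir}\beta_{ri}.$$
We call an even matrix $B$ *admissible* if it satisfies the following three conditions.

- **(I)** $Q_{ij}\beta_{kl}-\beta_{ij}Q_{kl}+2(D_{ik}-D_{lj})\beta_{ij}\beta_{kl}=0$ for all $i\ne j$ and $k\ne l$.
- **(II)** For all $k\ne l$, the element $X^{(i)}_{kl}$ does not depend on $i$.
- **(III)** $T_{ij}+T_{jk}=T_{ik}$ for all $i<j<k$.

**Theorem 1.** *An even matrix $B$ is the boundary term of a regular solution of (2.2) if and only if it is admissible. The solution is then unique up to a scalar series, and it is a scalar multiple of*
$$K_B=\sum_{i=1}^N\big(\mathcal L_-\mathcal L_+^{-1}E_{i1}\big)\,E_{1i}.\tag{3.1}$$

The operator $\mathcal L_-\mathcal L_+^{-1}$ is a Cayley transform. Cayley transforms of matrices are known to give particular solutions for Hecke $R$-matrices [10, 11]. Here the transform acts on the whole matrix algebra and produces every regular solution. A bulk analogue of the sufficiency statement, for diagonalizable Hamiltonians, is proved in [12].

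### 3.1 Necessity and uniqueness

For an even matrix $X$ put
$$\Omega={\rm ad}\big(X+\tfrac16B^3\big)-\mathcal{AS}-\tfrac16\mathcal A^3,\qquad M^a=BD^aB-X.$$
By (2.4), the entries $U_{ij,kl}=(\Omega E_{jk})_{il}$ are
$$
\begin{aligned}
U_{ij,kl}={}&\tfrac12(Q_{ij}\beta_{kl}-\beta_{ij}Q_{kl})+(D_{ik}-D_{lj})\beta_{ij}\beta_{kl}\\
&+\delta_{ij}M^i_{kl}-\delta_{kl}M^l_{ij}+2d_j\delta_{jk}(\delta_{kl}-\delta_{ij})\beta_{ij}\beta_{kl}.
\end{aligned}
$$
With $\epsilon=(-1)^{(p_i+p_j)(p_k+p_l)}$, supercommutativity gives
$$U_{ij,kl}+\epsilon\,U_{kl,ij}=2\big[d_i\delta_{ik}-d_j\delta_{jl}+(\delta_{kl}-\delta_{ij})(d_j\delta_{jk}-d_l\delta_{il})\big]\beta_{ij}\beta_{kl}.\tag{3.2}$$
The right side vanishes when $i=j$, and also when $j=k$.

For $i\ne j$ and $k\ne l$, the element $2U_{ij,kl}$ is the left side of (I). Moreover,
$$U_{ii,kl}=X^{(i)}_{kl}-X_{kl}\quad(k\ne l),\qquad U_{ii,kk}=T_{ik}-X_{kk}+X_{ii}\quad(i<k).$$
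The remaining entries follow from $U_{kl,ii}=-U_{ii,kl}$. Therefore
$$B\text{ is admissible}\iff\Omega=0\text{ for some even }X.\tag{3.3}$$

Now let $K$ be a regular solution, with $\log K=tB+t^2C_2+t^3C_3+\cdots$. Write ${\rm Ad}\,K$ for $Y\mapsto KYK^{-1}$. Then
$$({\rm Ad}\,K)\mathcal L_+-\mathcal L_-=2t^2\,{\rm ad}\,C_2+O(t^3).$$
By (2.5), $C_2$ commutes with all non-diagonal matrix units, so it is a scalar. The next order is then
$$({\rm Ad}\,K)\mathcal L_+-\mathcal L_-=t^3\,\Omega+O(t^4),\qquad X=2C_3-2B-\tfrac16B^3.$$
So (2.5) gives $U_{ij,kl}=0$ for $j\ne k$. By (3.2), we also have $U_{ij,jl}=-\epsilon\,U_{jl,ij}=0$ for $i\ne l$.

It remains to treat $y_j=U_{ij,ji}$ for fixed $i$. Order $t^3$ of (2.6) shows that $\sum_jH^a_jy_j$ does not depend on $a$. Comparing $a$ with $a+1$ gives
$$\big(1-(-1)^{p_a}\rho\big)y_a+\big(1+(-1)^{p_{a+1}}\rho\big)y_{a+1}=0.$$
Since $y_i=0$ and $\rho\ne\pm1$, all $y_j$ vanish. Hence $\Omega=0$ and $B$ is admissible.

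If $K$ and $\tilde K$ both satisfy (2.5), then $\tilde K^{-1}K$ commutes with all $\mathcal L_+E_{ca}=2E_{ca}+O(t)$, $a\neq c$. By induction on the order in $t$, it is a scalar series. This proves uniqueness.

### 3.2 Sufficiency

Assume that $B$ is admissible.

**Step 1: monomial relations.** For distinct $i,j,l$,
$$\beta_{ij}\beta_{il}=\beta_{ji}\beta_{li}=0,\qquad\beta_{ij}^2\beta_{jl}=\beta_{ij}\beta_{jl}^2=0.\tag{3.4}$$
The first two relations follow from (3.2), since $U=0$ and $d\ne0$.

Using them, condition (I) for the pairs $(i,j),(i,l)$ reduces to $\beta_{ij}^2\beta_{jl}=\beta_{il}\beta_{lj}\beta_{il}$. Call this element $e$. It vanishes if $\beta_{ij}$ or $\beta_{il}$ is odd, so assume $p_i=p_j=p_l$. Multiplying $X^{(j)}_{il}=X^{(l)}_{il}$ by $\beta_{ij}$ gives
$$\big(d_j-\sigma_{jl}+\tfrac12(\beta_{ll}-\beta_{jj})\big)e=0.$$
Adding the same equation with $j$ and $l$ exchanged gives $2d_je=0$. Thus $e=0$.

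The last relation is proved in the same way. Use (I) for $(j,l),(i,l)$, multiply $X^{(j)}_{il}=X^{(i)}_{il}$ by $\beta_{jl}$, and exchange $i$ and $j$.

By (3.4), $u_i(Y)\beta_{ij}=\beta_{ij}Y_{ji}\beta_{ij}=\beta_{ij}v_j(Y)$ for $i\ne j$. This element vanishes if $p_i\ne p_j$. Hence
$$d_i\,u_i(Y)\,\beta_{ij}=\beta_{ij}\,d_j\,v_j(Y)\qquad(i\ne j).\tag{3.5}$$

**Step 2: an auxiliary product.** Define
$$Y*Y'=\mathcal SY\cdot Y'+Y\cdot\mathcal SY'-\mathcal S(YY')-\tfrac12\mathcal AY\cdot\mathcal AY'.$$
By (3.3), $\mathcal{AS}+\frac16\mathcal A^3$ is a derivation. Also,
$$\mathcal A^3(YY')-\mathcal A^3Y\cdot Y'-Y\cdot\mathcal A^3Y'=3\mathcal A(\mathcal AY\cdot\mathcal AY').$$
Together these give
$$\mathcal A(Y*Y')=\mathcal SY\cdot\mathcal AY'+\mathcal AY\cdot\mathcal SY'.\tag{3.6}$$
We claim that the matrix
$$F=\mathcal S(Y*Y')-\mathcal SY\cdot\mathcal SY'-\mathcal AY\cdot\mathcal AY'$$
is diagonal and commutes with $B$.

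For $i\ne l$, insert (3.6) into $F_{il}$ and let $r$ be the summation index of the matrix products. The terms $r=i$ and $r=l$ cancel directly. The others cancel because
$$\sigma_{il}(\sigma_{ir}+\sigma_{rl})=\sigma_{ir}\sigma_{rl}+1,$$
which is the associative form of the modified Yang-Baxter identity of [13]. So $F$ is diagonal.

For the diagonal entries, abbreviate $u=u_i(Y)$, $u'=u_i(Y')$, and likewise $v,v'$. Equation (3.6) gives $(u_i-v_i)(Y*Y')=2d_i(uu'-vv')$. Therefore
$$F_{ii}=2d_i\,u_i(Y*Y')-W(u,v)=2d_i\,v_i(Y*Y')-W(v,u),$$
$$W(u,v)=2d^2(uu'-vv')+d^2(u+v)(u'+v')+(u-v)(u'-v'),$$
where $W(v,u)$ also exchanges $u'$ and $v'$.

We must show $F_{ii}\beta_{ij}=\beta_{ij}F_{jj}$ for $i\neq j$. Use the first expression for $F_{ii}$ and the second for $F_{jj}$. The terms containing $Y*Y'$ agree by (3.5).

In $W(u_i,v_i)\beta_{ij}$, the relations (3.4) leave only the summands $r=j$ of $u_i,v_i,u_i',v_i'$. In $\beta_{ij}W(v_j,u_j)$ they leave only the summands $r=i$. Each surviving term contains $\beta_{ij}^2$ or $\beta_{ji}^2$, so both sides vanish if $\beta_{ij}$ is odd. If $\beta_{ij}$ is even, then $u_i$ and $v_j$ both reduce to $\beta_{ij}Y_{ji}$, while $v_i$ and $u_j$ both reduce to $\beta_{ji}Y_{ij}$. The two sides then agree, and the claim follows.

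**Step 3: an automorphism.** Any diagonal matrix that commutes with $B$ is killed by $\mathcal A$ and $\mathcal S$. In particular $\mathcal L_\pm F=\mu F$. Expanding with (3.6) and the definitions of $*$ and $F$, we obtain
$$\mathcal L_\pm Y\cdot\mathcal L_\pm Y'=\mathcal L_\pm\big(\mu YY'-t^2\,Y*Y'-\mu^{-1}t^4F\big).$$
The argument on the right is the same for both signs. Hence $\Phi=\mathcal L_-\mathcal L_+^{-1}$ is a $\Lambda$-linear automorphism of the matrix algebra over $\Lambda[[t]]$.

The matrix $K=K_B$ is even and equals $1+t(B-\beta_{11})+O(t^2)$. It satisfies
$$KE_{ac}=\Phi(E_{a1})E_{1c}=\Phi(E_{ac})K.$$
Thus $\Phi={\rm Ad}\,K$, which means that $K\mathcal L_+(Y)=\mathcal L_-(Y)K$ for all $Y$.

Suppose that $Y$ commutes with $B$. Then $u_i(Y)=v_i(Y)$, so $\mathcal SY={\rm diag}(2d_iu_i(Y))$. By (3.5), this diagonal matrix commutes with $B$. It follows that
$$\mathcal L_\pm(Y+\mu^{-1}t^2\mathcal SY)=\mu Y,$$
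and so $\Phi Y=Y$. Taking $Y=B$ gives $[K,B]=0$. Taking for $Y$ the coefficients of $K$ then gives
$$[K(x),K(y)]=0.\tag{3.7}$$
In particular (2.5) and (2.6) hold, and therefore so does (2.3).

**Step 4: the reflection equation.** We use an intertwiner argument in the spirit of [14]. On three sites, with $s=(z-1)/(z+1)$ and working modulo $s^2$, put
$$\mathcal T(x,y)=\check R_2(zy)\,\check R_1(zx)\,(1+sB_1)\,\check R_1(z/x)\,\check R_2(z/y).$$
Equations (2.3) and (2.1) give
$$K_1(x)\mathcal T(x,y)=\mathcal T(1/x,y)K_1(x),\qquad\check R_1(y/x)\mathcal T(x,y)=\mathcal T(y,x)\check R_1(y/x).$$
Each side of (2.2) therefore intertwines $\mathcal T(y,x)$ with $\mathcal T(1/y,1/x)$. So does their difference $E$.

Suppose $E\ne0$, and let $E_0$ be its lowest homogeneous part in $x-1$ and $y-1$. At $x=y=1$, the coefficient of $s$ in $\mathcal T$ is $B_1+2h_1+2h_2$, so $E_0$ commutes with this operator.

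The non-diagonal blocks with respect to the third site show that $E_0$ commutes with all $1\otimes E_{ca}$, $a\neq c$. Hence $E_0=G\otimes1$, and $E_0$ commutes with $B_1+2h_1$. The same argument on the second site shows that $G$ is a multiple of the identity.

On the other hand, the diagonal entry of $\check R$ at $e_r\otimes e_1$ is the same for all $r>1$. So the diagonal entry of $E$ at $e_1\otimes e_1$ is a multiple of $[K(x),K(y)]_{11}$, which vanishes by (3.7). Thus $E_0=0$, a contradiction.

Hence $K_B$ solves (2.2), and $(1+t\beta_{11})K_B$ has boundary term $B$. This proves Theorem 1. $\square$

### 3.3 The diagonal and quasi-diagonal $K$-matrices

Write $\beta_i=\beta_{ii}$ and
$$f_\pm=(1\pm t)(1\pm\kappa t).$$
For diagonal $B$, conditions (I) and (II) are empty, and (III) becomes
$$(\beta_j-\beta_i)(\beta_k-\beta_j)(4-\beta_k+\beta_i)=0\qquad(i<j<k).$$
With $2+2\kappa=\beta_i-\beta_1$ we have $\mathcal L_\pm E_{1i}=2f_\pm E_{1i}$. So $K$ is diagonal, with $K_{ii}/K_{11}=f_+/f_-$.

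Next let the non-diagonal entries of $B$ lie at positions $(i,\bar\imath)$ for an involution $i\mapsto\bar\imath$. By (3.4), this covers every solution with complex entries. Put $\pi_i=\beta_{i\bar\imath}\beta_{\bar\imath i}$, with $\pi_i=0$ if $\bar\imath=i$.

Condition (I) says that, for two different pairs $\{i,\bar\imath\}$ and $\{k,\bar k\}$,
$$\beta_{i\bar\imath}\beta_{k\bar k}\big(\beta_i+\beta_{\bar\imath}-\beta_k-\beta_{\bar k}+2\sigma_{ik}-2\sigma_{\bar k\bar\imath}\big)=0.\tag{3.8}$$
Condition (II) says that, for each pair $r<\bar r$ and each $i\ne r,\bar r$, both $\beta_{r\bar r}$ and $\beta_{\bar rr}$ annihilate
$$\big(\beta_i-\beta_r-4[i>\bar r]\big)\big(\beta_i-\beta_{\bar r}+4[i<r]\big)+\pi_i-\pi_r.\tag{3.9}$$
In (III) we have
$$T_{ik}=\tfrac12\beta_i\beta_k(\beta_i-\beta_k)-(\beta_k-\beta_i)^2+\tfrac12(\pi_i\beta_k-\beta_i\pi_k)+\sigma_{\bar ki}\pi_k-\sigma_{\bar\imath k}\pi_i.$$
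None of these equations contains $q$.

From now on we use the grading of [1], in which $p_i=0$ exactly for $i\le m$.

**A family with $\min(m,n)+2$ free Grassmann parameters.** Let $m,n\ge2$ and $b\in\mathbb C\setminus\{0,4\}$. Place independent Grassmann generators at the following positions:

- $(1,N)$, $(N,1)$, $(m,m+1)$ and $(m+1,m)$;
- one of $(k,N+1-k)$ and $(N+1-k,k)$, for each $k$ with $1<k<\min(m,n)$.

Take $\beta_i=bp_i+z_i$, where
$$z_1=z_N=-\frac{\pi_1}{4-b},\qquad z_m=z_{m+1}=\frac{\pi_m}{b},$$
and all other $z_i$ are zero. Then $B$ is admissible, and $K_B$ is a solution with no constraint on the generators.

To check this, note that the entries of each pair annihilate its own $\pi_r$ and $z_r$. The pairs are nested, so (3.8) holds. Expression (3.9) is either zero or reduces to $(4-b)z_1+\pi_1$ or $\pi_m-bz_m$, up to sign, and these vanish.

Finally, $T_{ik}=\chi_k-\chi_i$ with
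$$\chi_1=-\pi_1,\quad\chi_m=-\pi_m,\quad\chi_{m+1}=-b^2-\pi_m,\quad\chi_N=-b^2-\pi_1-2bz_N,$$
and $\chi_i=-b^2p_i$ otherwise. The product $\pi_1\pi_m$ drops out of $T_{1m},T_{m+1,N}$ and of $T_{1,m+1},T_{mN}$, respectively, because
$$\frac1{2b}+\frac1{2(4-b)}=\frac2{b(4-b)},\qquad\frac1{2b}-\frac1{2(4-b)}=\frac{2-b}{b(4-b)}.$$

### 3.4 The $K$-matrices beyond the quasi-diagonal form

In this subsection $k,l\le m<a,c$. Consider
$$B=\begin{pmatrix}Z&\xi\\ \eta&b+Z'\end{pmatrix},\qquad b=2+2\kappa,\qquad\nu=2(1-\kappa^2),\qquad\kappa\in\Lambda_0.$$
Assume that the product of any two entries of $\xi$ vanishes, and likewise for $\eta$. Assume also that the entries of $Z$ and $Z'$ lie in the ideal $\mathfrak a$ generated by the products $\xi_{ka}\eta_{cl}$. Then $\mathfrak a$ annihilates $\xi$, $\eta$ and itself. Below, $D^a$ and $D^k$ are restricted to the block on which they act.

**Proposition 2.** *Suppose that for all $k,a$, with $y=E_{ka}$ regarded as an $m\times n$ matrix,*
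$$\nu\,(Zy-yZ')=\xi(D^a-\kappa)\eta\,y-y\,\eta(D^k+\kappa)\xi.\tag{3.10}$$
*Then $B$ is admissible, and its $K$-matrix is, up to a scalar,*
$$K=\begin{pmatrix}f_-+\dfrac{t}{1+t}\Big[(1-\kappa t)Z+\dfrac t2\xi\eta\Big]&t\xi\\[2mm] t\eta&f_++\dfrac{t}{1-t}\Big[(1+\kappa t)Z'+\dfrac t2\eta\xi\Big]\end{pmatrix}.\tag{3.11}$$
*Conversely, if $\nu$ is invertible, every admissible $B$ of this form satisfies (3.10) after a scalar is moved from $Z'$ into $b$.*

*Proof.* We have
$$Q=\begin{pmatrix}\xi\eta&b\xi\\ b\eta&b^2+2bZ'+\eta\xi\end{pmatrix}.$$
Condition (I) holds identically. So does (II) for the odd positions, where $X^{(i)}=-b\beta$.

For the non-diagonal even positions,
$$X^{(i)}_{kl}=-(\xi\eta)_{kl}\ \ (i\le m),\qquad X^{(a)}_{kl}=\big(\xi D^a\eta-\tfrac b2\xi\eta-\nu Z\big)_{kl},$$
$$X^{(i)}_{ac}=-\big(\kappa\,\eta\xi+\tfrac12b^2Z'\big)_{ac}\ \ (i>m),\qquad X^{(k)}_{ac}=\big(\eta D^k\xi-2bZ'\big)_{ac}.$$
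So (II) is equivalent to the entries of (3.10) other than $(k,a)$.

Put $\chi_k=-(\xi\eta)_{kk}$ and $\chi_a=-b^2-\frac12b^2Z'_{aa}-\kappa(\eta\xi)_{aa}$. Within each block, $T_{ij}=\chi_j-\chi_i$. Across the blocks, $T_{ka}-\chi_a+\chi_k$ is the $(k,a)$ entry of the left side of (3.10) minus its right side. So (III) says that this entry is independent of $k$ and $a$. If $\nu$ is invertible, its common value is removed by moving a scalar from $Z'$ into $b$.

To identify $K$, we compute
$$\mathcal L_\pm E_{ka}=\begin{pmatrix}y\eta(\pm t-t^2D^k)&2f_\pm y-(\pm t+t^2)(Zy-yZ')\\0&-(\pm t+t^2D^a)\eta y\end{pmatrix}.$$
With (3.11), three blocks of $K\mathcal L_+(E_{ka})-\mathcal L_-(E_{ka})K$ vanish. The upper right block is $t^3$ times the difference of the two sides of (3.10). The same computation for $E_{ak}$ gives the same conditions. The units $E_{ka}$ and $E_{ak}$ generate the matrix algebra, so the uniqueness argument of Section 3.1 shows that (3.11) is a scalar multiple of $K_B$. $\square$

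**Solutions with no zero entry.** Let $\theta,\theta'$ be Grassmann generators and $\kappa\in\mathbb C\setminus\{\pm1\}$. Take
$$\xi_{ka}=\theta,\qquad\eta_{ak}=(-q)^{k-a}\theta'.$$
Since $1-d=q(1+d)$, the sums
$$\gamma=\sum_{c>m}(D_{ca}-\kappa)(-q)^{-c},\qquad\gamma'=\sum_{l\le m}(D_{lk}+\kappa)(-q)^l$$
do not depend on $a$ and $k$. Hence (3.10) is solved by
$$Z_{kl}=\frac{\gamma}{\nu}(-q)^l\,\theta\theta',\qquad Z'_{ac}=\frac{\gamma'}{\nu}(-q)^{-a}\,\theta'\theta.$$

A non-diagonal entry in the first block of (3.11) vanishes only if both $\gamma$ and $C=\sum_{c>m}(-q)^{-c}$ vanish. This is impossible, because
$$\gamma+(1+\kappa)C=(1-d)(-q)^{-m-1}\ne0.$$
The second block is treated in the same way. So all $N^2$ entries of $K$ are non-zero.

**The $U_q[sl(m|1)^{(1)}]$ models.** Let $n=1$, and let $\Lambda$ be a finitely generated Grassmann algebra with maximal ideal $\mathfrak m$. Suppose that, modulo $\mathfrak m$ and scalars, $B$ equals ${\rm diag}(0,\dots,0,b_0)$ with $b_0\ne0,4$. We show that the regular solutions of this kind are exactly the scalar multiples of (3.11) with
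$$\xi_k\xi_l=\eta_k\eta_l=0,\qquad Z'=0,\qquad\nu Z_{kl}=-(d+\kappa)\xi_k\eta_l+\delta_{kl}\sum_{r\le m}(D_{rk}+\kappa)\xi_r\eta_r.\tag{3.12}$$

The relations on $\xi$ and $\eta$ are forced by (3.4). Normalize $\beta_{11}=0$ and $b=\beta_{NN}$, and let $\mathfrak z$ be the ideal generated by the entries of $Z$. Modulo $\mathfrak a+\mathfrak{mz}$, the equations $X^{(1)}_{kl}=X^{(N)}_{kl}$ and $T_{1k}+T_{kN}=T_{1N}$ reduce to $b(4-b)Z=0$. Hence $\mathfrak z\subset\mathfrak a+\mathfrak{mz}$. Since $\mathfrak m$ is nilpotent, $\mathfrak z\subset\mathfrak a$.

Proposition 2 therefore applies. For $n=1$ we may subtract a scalar to make $Z'=0$, and (3.10) is then exactly the formula for $Z$ in (3.12).

## 4 Conclusion

Regular $K$-matrices of the Perk-Schultz model, taken up to scalar series, correspond bijectively to the solutions of the cubic system (I)-(III), taken up to scalars. This holds over any supercommutative algebra, for any grading, and also at roots of unity other than $\pm1$. Formula (3.1) recovers $K$ from its boundary term.

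With complex entries, the relations (3.4) force the block-diagonal, quasi-diagonal shape found in [1], and the conditions on $B$ do not involve $q$. Both properties fail with Grassmann entries. The even blocks then acquire nilpotent, $q$-dependent entries, which an ansatz with complex even blocks cannot produce.

Over a general $\Lambda$ the solutions of (I)-(III) depend on its zero divisors, and we have not split them into a finite list of families. The families of Sections 3.3 and 3.4 are exhaustive only in the classes stated there. Non-regular solutions and operator-valued boundaries are not treated.

## Appendix: Some examples

For $U_q[sl(1|1)^{(1)}]$, equation (3.10) holds with $Z=Z'=0$ for all $\kappa,\xi,\eta$. Every even $B$ has this form up to a scalar, so the general regular solution is
$$K=\begin{pmatrix}f_-+\dfrac{t^2\xi\eta}{2(1+t)}&t\xi\\[2mm] t\eta&f_+-\dfrac{t^2\xi\eta}{2(1-t)}\end{pmatrix}.$$
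For $\xi\eta=0$ this is the small-polaron matrix used in [7].

For $U_q[sl(2|1)^{(1)}]$, the $q$-deformed supersymmetric $t$-$J$ model, take complex entries with $\beta_{12}\ne0$. Then (3.9) gives
$$\beta_{12}\beta_{21}=(\beta_3-\beta_1-4)(\beta_3-\beta_2).$$
This is the Type-I constraint of [1], where the parameters are half of ours and are normalized by $\beta_1+\beta_2=4$.

For the same model, choose $\xi=(\theta,0)^T$ and $\eta=(0,\theta')$ in (3.12). We obtain
$$K=\begin{pmatrix}f_-&w\,\theta\theta'&t\theta\\0&f_-&0\\0&t\theta'&f_+\end{pmatrix},\qquad w=\frac{t\,\big[(1+\kappa d)t-\kappa-d\big]}{2(1-\kappa^2)(1+t)}.$$
The two fermionic boundary terms force a spin-flip entry that depends on $q$ through $d$.
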